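# A short proof of the Aizenbud–Avni theorems on points over finite rings and representation growth

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $R$ be the ring of integers of a non-archimedean local field $F$ of any characteristic. Write $\mathfrak m$ for its maximal ideal, $\mathbb F_q$ for its residue field, and $p$ for its residue characteristic. For a scheme $X$ of finite type over $\mathbb Z$ with $d=\dim X_{\mathbb Q}$, and for $m\ge1$, put
$$h(R,m)=q^{-md}\,|X(R/\mathfrak m^m)|.$$
Implied constants and the meaning of "large $p$" may depend on $X$, but not on $R$ or $m$.

**Theorem 1.** *Suppose that $X_{\mathbb Q}$ is a nonempty local complete intersection of pure dimension $d$. The following are equivalent.*

- **(a)** *For every $m$, $h(\mathbb Z_p,m)\to1$ as $p\to\infty$.*
- **(b)** *$h(R,m)=1+O(q^{-1/2})$ for large $p$.*
- **(c)** *$X_{\mathbb Q}$ is geometrically irreducible, and $h(R,m)=h(R,1)+O(q^{-1})$ for large $p$.*
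- **(d)** *$X_{\mathbb Q}$ is geometrically integral and has rational singularities.*

*They remain equivalent if (b) and (c) are restricted to $R=\mathbb Z_p$. They also imply:*

- **(e)** *For large $p$, $h(R,m)$ depends only on $q$ and $m$.*
- **(f)** *$\sup_m h(R,m)<\infty$ for every $R$ of characteristic zero, with no restriction on $p$.*

This contains the main theorem of Aizenbud and Avni [AA, Theorem A] and its general form [AA, Theorem 3.0.3]. We also prove their second main result, for which the 2015 version gives the exponent $747$.

**Theorem 2.** *Let $G$ be an affine group scheme of finite type over $\mathbb Z$. Suppose that $G_{\mathbb Q}$ is connected, simply connected, almost $\mathbb Q$-simple, and of $\mathbb Q$-rank at least $2$. Then $G(\mathbb Z)$ has $O_G(N^{593})$ irreducible complex representations of dimension at most $N$.*

### Previous proofs

The 2015 proof of Theorem 1 combines three substantial results:

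- Mustață's theorem on irreducibility of jet schemes [Mu];
- the continuity theorem for push-forward measures [AA16];
- Hrushovski–Kazhdan motivic integration.

The journal version uses Denef's formula [De] and still relies on [Mu]. Glazer [Gl] proved boundedness at the remaining primes. Cluckers, Glazer and Hendel [CGH] proved a version for families, using jets, the push-forward theorem and motivic integration. Nguyen [Ng] refined the error term by analysing Denef's formula. The shortest route I know how to assemble from the literature inserts Mustață's discrepancy criterion [Mu, Theorem 2.1] into Denef's formula and estimates the resulting series. That criterion rests on inversion of adjunction.

The proof of Theorem 2 in [AA] needs a further theorem of [AA16]: representation varieties of surface groups have rational singularities once the genus exceeds an absolute constant. The journal version of [AA] allows any exponent above $40$. The genus-two theorems of Budur [Bu] and Herbig–Schwarz–Seaton [HSS] lower this to any exponent above $2$.

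### What is new

The contribution is the two proofs.

**For Theorem 1,** we write $h(R,m)$ as the integral of a single form $\eta$ on the deformation to the normal cone, over the set $\operatorname{val}t=m$. Rational singularities mean that $\eta$ has no exceptional pole on a resolution. The uniform estimate then follows because $|dy/y|$ gives mass less than $1$ to each set $\operatorname{val}y=k$. The same integral proves the converse, (e) and (f).

The proof uses no jet schemes, motivic integration, Denef formula or push-forward theorem, and it sums no series. It does not quote inversion of adjunction: the instance needed is proved in Lemma 3.

**For Theorem 2,** we replace the geometric analysis of representation varieties by linear algebra. The dimension of the span of a set of matrices is submultiplicative under products of sets. This reduces the count for split groups to counting characters of a bounded number of abelian subgroups. Theorem 1, used in both directions, then handles all other groups and the bad primes. The exponent obtained is not the best known.

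Several ingredients are classical. Integration on residue discs of a resolution comes from Weil, Igusa and Denef. The vanishing argument in Lemma 3 follows the method of Elkik [El] and Stevens [St], and the lemma is an analogue of [Mu, Theorem 2.1]. Section 4 uses Clifford's orbit argument and Whitehead's matrix identity.

## 2. Standard tools

Besides Hensel's lemma, change of variables in $p$-adic integrals and basic algebraic geometry, Theorem 1 uses the following four facts. In the first three, varieties are over $\mathbb Q$.

**Resolution** [Hi]. Let $t$ be a nonzero regular function on a variety $W$. Let $\Sigma\subset\{t=0\}$ be a closed set outside which both $W$ and the divisor of $t$ are smooth. There is a projective resolution $\pi:Y\to W$, an isomorphism over $W\setminus\Sigma$, such that $\pi^{-1}(\Sigma)$ is a divisor and the divisor of $t$ on $Y$ has simple normal crossings support.

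**Grauert–Riemenschneider vanishing** [La, Theorem 4.3.9]. For a projective resolution $\pi:Y\to W$, we have $R^i\pi_*\omega_Y=0$ for $i>0$.

**Kempf's criterion** [KKMS, p. 50]. Let $\nu:Z'\to Z$ be a projective resolution of a Cohen–Macaulay variety with dualizing sheaf $\omega_Z$. Then $Z$ has rational singularities if and only if $\nu_*\omega_{Z'}=\omega_Z$. Given the vanishing above, this is the Grothendieck dual of the definition $\mathcal O_Z\simeq R\nu_*\mathcal O_{Z'}$, so normality need not be assumed.

**Lang–Weil** [LW]. Let $V$ be of finite type over $\mathbb Z$, with $e=\dim V_{\mathbb Q}$, and let $k$ be the number of $e$-dimensional components of $V_{\overline{\mathbb Q}}$. For large $p$ we have $|V(\mathbb F_q)|=O(q^e)$, and $|V(\mathbb F_q)|=q^e+O(q^{e-1/2})$ if $k=1$. In general $|V(\mathbb F_p)|=(k+o(1))p^e$ along infinitely many primes, namely those that split completely in a number field over which the components are defined.

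## 3. Proof of Theorem 1

In §§3.1–3.2 we assume that $X_{\mathbb Q}$ is geometrically integral and work on one chart. Thus
$$X=\{f_1=\dots=f_c=0\}\subset M,$$
where $M$ is a principal open subset of $\mathbb A^n$ and $n=d+c$. Finitely many such charts cover $X_{\mathbb Q}$. They cover $X$ after finitely many primes are inverted.

### 3.1. A form that detects rational singularities

Work over $\mathbb Q$. Consider the deformation to the normal cone, with a rational top form on it:
$$W=\{(x,u,t)\in M\times\mathbb A^c\times\mathbb A^1: f(x)=tu\},\qquad \eta=\frac{dx\wedge dt}{t^{c+1}}.$$
Here $dx=dx_1\wedge\dots\wedge dx_n$, and similarly for other tuples.

The locus $t\neq0$ is $M\times\mathbb G_m$. The fibre $t=0$ is $W_0=X\times\mathbb A^c$, of dimension $n$. Every component of $W$ has dimension at least $n+1$, so none lies in $W_0$. Hence $W$ is an irreducible affine complete intersection of dimension $n+1$.

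Near a smooth point of $X$, complete $f$ to étale coordinates $(z,f)$ on $M$, and write $dx=\varphi\,dz\wedge df$ with $\varphi$ a unit. Then $(z,u,t)$ are étale coordinates on $W$. Since $df\wedge dt=t^c\,du\wedge dt$,
$$\eta=\varphi\,dz\wedge du\wedge\frac{dt}{t}.$$

Put $\Sigma=\operatorname{Sing}X\times\mathbb A^c$. This computation has three consequences.

- $W$ is smooth outside $\Sigma$, which has codimension at least $2$. By Serre's criterion, $W$ is normal.
- The form $\eta$ generates $\omega_W(W_0)$ on $W\setminus\Sigma$.
- Its residue along $W_0$ is $\theta=\pm(dx/df)\wedge du$. By the adjunction formula, $\theta$ generates the dualizing sheaf of the complete intersection $W_0$.

Take $\pi:Y\to W$ as in §2. On $Y$, write
$$\operatorname{div}t=E_0+\sum_{i\ge1}N_iE_i,\qquad \operatorname{div}\eta=-E_0+\sum_{i\ge1}a_iE_i. \tag{1}$$
Here $E_0$ is the strict transform of $W_0$, the other $E_i$ are the components of $\pi^{-1}(\Sigma)$, and $N_i\ge1$. Set $N_0=1$ and $a_0=-1$.

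**Lemma 3.** *$X_{\mathbb Q}$ has rational singularities if and only if $a_i\ge0$ for all $i\ge1$.*

*Proof.* By flat base change, $X_{\mathbb Q}$ has rational singularities if and only if $W_0$ does. By Kempf's criterion, this means that $\theta$ is regular on the resolution $E_0$ of $W_0$.

If $a_i\ge0$ for all $i\ge1$, then $\eta\in H^0(Y,\omega_Y(E_0))$, so its residue $\theta$ is regular on $E_0$.

Conversely, suppose that $\theta$ is regular on $E_0$. Since $W$ is affine, vanishing gives $H^1(Y,\omega_Y)=0$. The residue sequence
$$0\to\omega_Y\to\omega_Y(E_0)\to\omega_{E_0}\to0$$
therefore provides $\eta'\in H^0(Y,\omega_Y(E_0))$ with residue $\theta$. The function $\eta'/\eta$ is regular on $W\setminus\Sigma$, and hence on $W$ by normality. It equals $1$ on $W_0$, because the two residues agree. It is thus a unit along every $E_i$, so $a_i=\operatorname{ord}_{E_i}\eta'\ge0$ for $i\ge1$. ∎

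### 3.2. The same form counts points

For a compact open set $B\subset M(F)$, define
$$v_B(m)=q^{mc}\operatorname{vol}\{x\in B: f_j(x)\in\mathfrak m^m\text{ for all }j\},$$
$$\widetilde B=\{(x,u,t)\in W(F):x\in B,\ u\in R^c,\ t\in\mathfrak m\},$$
where $R^n$ has volume $1$. When $\operatorname{val}t=m$, the vector $u=f(x)/t$ is integral exactly when all $f_j(x)$ lie in $\mathfrak m^m$. Moreover
$$\int_{\operatorname{val}t=m}|t|^{-c-1}|dt|=(1-q^{-1})q^{mc}.$$
Therefore
$$(1-q^{-1})\,v_B(m)=\int_{\widetilde B\cap\{\operatorname{val}t=m\}}|\eta|. \tag{2}$$

After inverting finitely many primes, the construction of §3.1 spreads out over the integers, with the following properties:

- $X$ is flat, $Y$ is smooth, and the $E_i$ have relative simple normal crossings;
- $\pi$ is proper and is an isomorphism where $t\ne0$, and (1) holds;
- a point of $Y$ with $t=0$ lies over the non-smooth locus of $X$ exactly when it lies on some $E_i$ with $i\ge1$.

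Let $p$ be large. For $\bar x\in X(\mathbb F_q)$, let $h_{\bar x}(m)$ be the contribution to $h(R,m)$ of the points reducing to $\bar x$. It equals $v_B(m)$, where $B\subset M(R)$ is the residue disc of $\bar x$. By properness, $\pi^{-1}(\widetilde B)$ is the union of the residue discs of those $\bar y\in Y(\mathbb F_q)$ that lie over $\bar x$ and have $t(\bar y)=0$.

For such a point put $J=\{i:\bar y\in E_i\}$. Choose étale coordinates centred at $\bar y$ that include local equations $y_i$ of $E_i$ for $i\in J$. By Hensel's lemma they identify the residue disc with the product $\Delta$ of $n+1$ copies of $\mathfrak m$. Units of the local ring at $\bar y$ have absolute value $1$ on this disc. So (1) and (2) give
$$(1-q^{-1})\,h_{\bar x}(m)=\sum_{\bar y}I_{\bar y}(m),\qquad 
I_{\bar y}(m)=\int_{\substack{y\in\Delta\\ \sum_{i\in J}N_i\operatorname{val}y_i=m}}\ \prod_{i\in J}|y_i|^{a_i}\,|dy|. \tag{3}$$

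**Lemma 4.** *Suppose that $a_i\ge0$ for all $i\ge1$. Then $I_{\bar y}(m)\le q^{-n-1}$ if $\bar y\notin E_0$, and $I_{\bar y}(m)\le q^{-n}$ if $\bar y\in E_0$.*

*Proof.* In the first case the integrand is at most $1$. In the second it is at most $|y_0|^{-1}$. Fix the other $n$ coordinates, which range over a set of volume $q^{-n}$. The constraint then determines $\operatorname{val}y_0$, so the integral over $y_0$ is at most $1-q^{-1}$. ∎

### 3.3. The implications

We return to a general $X$. By Hensel's lemma, each smooth point $\bar x\in X(\mathbb F_q)$ contributes exactly $q^{-d}$ to $h(R,m)$, for every $m$. Let $s(m)\ge0$ be the total contribution of the other points. Then
$$h(R,m)-h(R,1)=s(m)-s(1).$$

**(d) implies (c) and (e).** On each chart, the points $\bar y$ that contribute to $s(m)$ lie on $\bigcup_{i\ge1}E_i$. There are $O(q^n)$ of them, and only $O(q^{n-1})$ of them also lie on $E_0$. By Lemmas 3 and 4,
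$$s(m)\le O(q^n)\,q^{-n-1}+O(q^{n-1})\,q^{-n}=O(q^{-1}),$$
uniformly in $m$. This proves (c). The integral in (3) depends only on $J$, $q$ and $m$, which proves (e).

**(c) implies (b), and (b) implies (a).** The first implication is Lang–Weil, and the second is immediate. Both remain valid if only $R=\mathbb Z_p$ is allowed.

**(a) implies (d).** The case $m=1$ and Lang–Weil show that $X_{\mathbb Q}$ is geometrically irreducible.

Suppose that $X_{\mathbb Q}$ is not reduced. Being Cohen–Macaulay, it is then non-reduced at its generic point. So all its tangent spaces have dimension at least $d+1$, and the same holds for $X_{\mathbb F_p}$ when $p$ is large. Each of the $(1+o(1))p^d$ smooth $\mathbb F_p$-points of $X_{\rm red}$ lifts to $X(\mathbb Z/p^2)$, and its lifts form a torsor under the tangent space of $X_{\mathbb F_p}$. Hence $h(\mathbb Z_p,2)\ge(1+o(1))p$, contrary to (a). Thus $X_{\mathbb Q}$ is geometrically integral.

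Now suppose that its singularities are not rational. By Lemma 3, on some chart $a_i\le-1$ for some $i\ge1$. Take $R=\mathbb Z_p$ and $m=N_i$. If $\bar y$ lies on $E_i$ and on no other $E_j$, the constraint in (3) is $\operatorname{val}y_i=1$. Thus
$$I_{\bar y}(N_i)=(1-p^{-1})\,p^{-n-1-a_i}\ge(1-p^{-1})\,p^{-n}.$$
Along infinitely many primes there are at least $(1-o(1))p^n$ such points, so $s(N_i)\ge1-o(1)$. The smooth points contribute a further $1+o(1)$. Hence $\limsup_p h(\mathbb Z_p,N_i)\ge2$, contrary to (a).

**(d) implies (f).** Fix $R$ of characteristic zero. Using a finite affine cover, we may assume that $X\subset\mathbb A^n_{\mathbb Z}$ is defined by polynomials $g_1,\dots,g_k$. Since $R^n$ is compact, it suffices to bound the contribution of a small ball $B$ around each $x_0\in R^n$. If $x_0\notin X(R)$, that contribution is zero for large $m$.

If $x_0\in X(R)$, Nakayama's lemma lets us choose $f_1,\dots,f_c$ among the $g_j$ that define $X_{\mathbb Q}$ on a chart $M$ containing $x_0$. Take $B\subset M(F)$. Its contribution is at most $v_B(m)$.

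Apply (2), which needs no integral model. The compact set $\pi^{-1}(\widetilde B)\subset Y(F)$ is covered by finitely many coordinate polydiscs on which
$$|t|=\mathrm{const}\cdot\prod|y_i|^{N_i},\qquad |\eta|=\mathrm{const}\cdot\prod|y_i|^{a_i}|dy|.$$
The proof of Lemma 4 bounds the integral over each polydisc independently of $m$.

This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

For a group $K$, write $\zeta_K(s)=\sum_\tau(\dim\tau)^{-s}$. The sum is over isomorphism classes of finite-dimensional irreducible complex representations, assumed continuous if $K$ is profinite.

### 4.1. Split groups at large primes

**Proposition 5.** *Let $H$ be a simply connected Chevalley group with irreducible root system. Then $\zeta_{H(\mathbb Z_p)}(296)=1+O_H(p^{-1})$ for large $p$.*

*Proof.* Let $r$ be the rank, let $p>r+2$, and put $K=H(\mathbb Z_p)$. We write $T$, $U$, $U^-$ and $U_\alpha=\{x_\alpha(\lambda)\}$ for the $\mathbb Z_p$-points of the usual torus, maximal unipotent subgroups and root subgroups. We use their standard properties [Sb].

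Let $\rho$ be a finite direct sum of pairwise non-isomorphic irreducible representations $\tau$ of $K$, each of dimension at most $N$. For $S\subset K$, put
$$D(S)=\dim\operatorname{span}\rho(S).$$
Then $D$ is invariant under left and right translation, and
$$D(SS')\le D(S)D(S'),\qquad D(S\cup S')\le D(S)+D(S').$$
By Wedderburn's theorem, $D(K)=\sum(\dim\tau)^2$.

Say that $S$ has *cost* $e$ if $D(S)=O_H(N^e)$, uniformly in $p$ and $\rho$. Costs add under products of sets. We show that $K$ has cost $296$.

For a closed abelian subgroup $A$, the number $D(A)$ counts the distinct characters in $\rho|_A$. Each such character has at most $N$ conjugates under the normalizer of $A$, since its conjugates all occur in the same $\tau$.

**Step 1: root groups have cost 1.** The element $\alpha^\vee(\lambda)$ acts on $U_\alpha\cong\mathbb Z_p$ by $\lambda^2$. So a character of order $p^k>1$ has at least $p^{k-1}(p-1)/2\ge p^k/3$ conjugates. Let $j\geq 0$ be maximal with $p^j\le3N$. Then $\rho$ is trivial on $x_\alpha(p^j\mathbb Z_p)$, and $D(U_\alpha)\le3N$.

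**Step 2: blocks have cost 4.** Call a product $A$ of commuting root groups a *block* if it is one of the following:

- the group of all $a\times b$ matrices over $\mathbb Z_p$, and its normalizer induces the standard action of $\mathrm{SL}_a(\mathbb Z_p)\times\mathrm{SL}_b(\mathbb Z_p)$;
- the group of all symmetric, or all alternating, $a\times a$ matrices, and its normalizer induces the standard action of $\mathrm{SL}_a(\mathbb Z_p)$.

By Step 1, $\rho|_A$ factors through $A/p^jA$. The trace pairing identifies the characters of this quotient with matrices of the same kind over $\mathbb Z/p^j$. Since $p$ is odd, the usual normal forms give at most $(2j+1)^a=O_H(N)$ orbits under the general linear groups. Each splits into at most $p^{2j}\le9N^2$ orbits under the special linear groups. Every orbit occurring in $\rho$ has size at most $N$, so $D(A)=O_H(N^4)$.

**Step 3: if $r\ge9$, then $U$ has cost 37.** The root system is classical. The roots $\varepsilon_i-\varepsilon_k$ give a subgroup $\mathrm{SL}_\ell$, with $\ell=r+1$ in type $A$ and $\ell=r$ otherwise. Let $U_\ell$ be its upper unitriangular group, and let $L\subset U_\ell$ be the last-column subgroup, which is a block.

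Put $a=\lfloor\ell/2\rfloor$. Let $A$ and $A^-$ be the upper right and lower left $a\times a$ blocks in $\mathrm{SL}_{2a}$. For $v\in\mathrm{GL}_a(\mathbb Z_p)$,
$$w(v):=\begin{pmatrix}0&v\\-v^{-1}&0\end{pmatrix}
=\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-v^{-1}&1\end{pmatrix}\begin{pmatrix}1&v\\0&1\end{pmatrix}.$$
If $y^{-1}=v^{-1}xv$ in $\mathrm{GL}_a(\mathbb Z_p)$, then
$$\operatorname{diag}(x,y)=w(xv)\,w(-v)\in AA^-AA^-A.$$

Fix a diagonal matrix $\gamma\in\mathrm{GL}_a(\mathbb Z_p)$ whose entries are distinct modulo $p$. Every upper triangular matrix with diagonal $\gamma$ is conjugate to $\gamma$ over $\mathbb Z_p$. So the last display applies to $x=\gamma u$ and $y=\gamma^{-1}u'$, for all $u,u'\in U_a$. Since $U_{2a}=(U_a\times U_a)A$, we get
$$\operatorname{diag}(\gamma,\gamma^{-1})\,U_{2a}\subset AA^-AA^-A.$$
As $U_\ell\subset U_{2a}L$, the group $U_\ell$ has cost $24$. This settles type $A$.

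In the other types, the roots $\varepsilon_i+\varepsilon_k$ form a block $Z$. It is symmetric in type $C$, where $i=k$ is allowed, and alternating in types $B$ and $D$. In types $C$ and $D$, $U=U_\ell Z$ has cost $28$.

In type $B$, we have $U=U_\ell Q$, where $Q$ is generated by $Z$ and the $U_{\varepsilon_i}$. The quotient $Q/Z$ is the standard module $\mathbb Z_p^\ell$ of $\mathrm{SL}_\ell$. The $L$-conjugates of $x_{\varepsilon_\ell}(1)$ give all vectors with last coordinate $1$. Thus
$$Q\subset L\,x_{\varepsilon_\ell}(1)\,L\,U_{\varepsilon_\ell}\,Z,$$
and $U$ has cost $24+4+4+1+4=37$.

**Step 4: $K$ has cost 296.** The big cell $U^-TU$ is the full preimage of its reduction modulo $p$. By the Bruhat decomposition of $H(\mathbb F_p)$, its translates by Weyl group representatives cover $K$.

The torus $T$ is the product of the groups $\alpha^\vee(\mathbb Z_p^\times)$ over the simple roots. Moreover
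$$\alpha^\vee(\lambda)=x_\alpha(\lambda)\,x_{-\alpha}(-\lambda^{-1})\,x_\alpha(\lambda)\,n_\alpha,$$
where $n_\alpha\in\langle U_\alpha,U_{-\alpha}\rangle$ does not depend on $\lambda$.

If $r\le8$, there are at most $120$ positive roots. By Step 1, $K$ has cost $2\cdot120+3\cdot8=264$.

If $r\ge9$, partition the Dynkin diagram into two sets of pairwise non-adjacent vertices. Within each set the groups $\langle U_\alpha,U_{-\alpha}\rangle$ commute. Hence $T$ lies in a product of two translates of $UU^-U$. Since $U^-$ is conjugate to $U$, the group $K$ has cost $8\cdot37=296$.

**Conclusion.** It follows that $K$ has $O_H(N^{294})$ irreducible representations of dimension exactly $N$. Step 4 also shows that root groups generate $K$. So, by Step 1, every nontrivial irreducible representation has dimension at least $p/3$. Therefore
$$\zeta_K(296)-1=O_H\Big(\sum_{N\ge p/3}N^{-2}\Big)=O_H(p^{-1}).\qquad∎$$

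### 4.2. All groups and all primes

Put $g=149$, $\sigma=2g-2=296$, $\delta=\dim G_{\mathbb Q}$ and $d=(2g-1)\delta$. Define
$$X_G=\{(x_1,y_1,\dots,x_g,y_g)\in G^{2g}:[x_1,y_1]\cdots[x_g,y_g]=1\}.$$
By Frobenius's formula, this equation has $|\Gamma|^{2g-1}\zeta_\Gamma(\sigma)$ solutions in a finite group $\Gamma$.

For large $p$, the scheme $G$ is smooth over $\mathbb Z_p$. So $G(\mathbb Z/p^m)$ is a quotient of $G(\mathbb Z_p)$ of order $p^{m\delta}(1+O(p^{-1/2}))$. Hence, uniformly in $m$,
$$\zeta_{G(\mathbb Z/p^m)}(\sigma)=\big(1+O(p^{-1/2})\big)\,p^{-md}\,|X_G(\mathbb Z/p^m)|. \tag{4}$$

**From counting to geometry.** Let $H$ be the split form of $G$. It is a product of groups covered by Proposition 5. That proposition and (4), applied to $H$, give
$$p^{-md}|X_H(\mathbb Z/p^m)|\to1\quad\text{as }p\to\infty$$
for every $m$. The case $m=1$ and Lang–Weil show that $(X_H)_{\mathbb Q}$ has dimension $d$. It is locally cut out by $\delta$ equations in a smooth variety of dimension $d+\delta$, so it is a local complete intersection of pure dimension $d$.

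By Theorem 1, it is geometrically integral and has rational singularities. All these properties can be checked over $\overline{\mathbb Q}$, where $G$ and $H$ are isomorphic. So they hold for $(X_G)_{\mathbb Q}$.

**From geometry to counting.** Apply Theorem 1(b) to $X_G$ and let $m\to\infty$ in (4). For large $p$ this gives
$$\zeta_{G(\mathbb Z_p)}(\sigma)=1+O(p^{-1/2}).$$

For an arbitrary $p$, let $K_m$ be the image of $G(\mathbb Z_p)$ in $G(\mathbb Z/p^m)$. In an affine embedding of $G$, some coordinate projection $G(\mathbb Z_p)\to\mathbb Z_p^\delta$ has an image with nonempty interior. Thus $|K_m|\ge c_p\,p^{m\delta}$ for some $c_p>0$. By Theorem 1(f),
$$\zeta_{K_m}(\sigma)\le|X_G(\mathbb Z/p^m)|\,/\,|K_m|^{2g-1}$$
is bounded in $m$. So $\zeta_{G(\mathbb Z_p)}(\sigma)<\infty$ for every $p$.

For real $\kappa>2$ and large $p$,
$$\zeta_{G(\mathbb Z_p)}(\kappa\sigma)-1\le\big(\zeta_{G(\mathbb Z_p)}(\sigma)-1\big)^\kappa=O(p^{-\kappa/2}).$$
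Consequently $\zeta_{G(\widehat{\mathbb Z})}(s)=\prod_p\zeta_{G(\mathbb Z_p)}(s)$ converges for $s>592$.

**Passage to $G(\mathbb Z)$.** As in [AA], this last step is a standard reduction. Since the $\mathbb Q$-rank is at least $2$, the congruence kernel is finite [Ra]. In this situation Larsen and Lubotzky prove the following [LL, Theorem 3.3, Corollary 4.5, Proposition 4.6, Theorem 5.1]:

- Some finite-index subgroup of $G(\mathbb Z)$ has zeta function $\zeta_\infty(s)\zeta_\Lambda(s)$, where $\Lambda$ is open in $G(\widehat{\mathbb Z})$.
- The archimedean factor $\zeta_\infty(s)$ converges for $s>1$.
- Passing to a finite-index subgroup does not change the abscissa of convergence.

Hence $\zeta_{G(\mathbb Z)}(593)<\infty$. The number of irreducible representations of $G(\mathbb Z)$ of dimension at most $N$ is at most $\zeta_{G(\mathbb Z)}(593)\,N^{593}$. ∎

## References

- **[AA]** A. Aizenbud, N. Avni, *Counting points of schemes over finite rings and counting representations of arithmetic lattices*, arXiv:1502.07004; Duke Math. J. 167 (2018), 2721–2743. Theorem numbers refer to the 2015 version.
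- **[AA16]** A. Aizenbud, N. Avni, *Representation growth and rational singularities of the moduli space of local systems*, Invent. Math. 204 (2016), 245–316.
- **[Bu]** N. Budur, *Rational singularities, quiver moment maps, and representations of surface groups*, arXiv:1809.05180.
- **[CGH]** R. Cluckers, I. Glazer, Y. Hendel, *A number theoretic characterization of E-smooth and (FRS) morphisms*, arXiv:2103.00282.
- **[De]** J. Denef, *On the degree of Igusa's local zeta function*, Amer. J. Math. 109 (1987).
- **[El]** R. Elkik, *Singularités rationnelles et déformations*, Invent. Math. 47 (1978).
- **[Gl]** I. Glazer, *On rational singularities and counting points of schemes over finite rings*, Algebra Number Theory 13 (2019), 485–500.
- **[Hi]** H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).
- **[HSS]** H.-C. Herbig, G. Schwarz, C. Seaton, *When does the zero fiber of the moment map have rational singularities?*, arXiv:2108.07306.
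- **[KKMS]** G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, Springer, 1973.
- **[La]** R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- **[LL]** M. Larsen, A. Lubotzky, *Representation growth of linear groups*, J. Eur. Math. Soc. 10 (2008), 351–390.
- **[LW]** S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.
- **[Mu]** M. Mustață, *Jet schemes of locally complete intersection canonical singularities*, Invent. Math. 145 (2001), 397–424.
- **[Ng]** K. H. Nguyen, *Uniform estimate of Lang–Weil type for counting points of schemes over finite rings*, arXiv:2610.01748.
- **[Ra]** M. S. Raghunathan, *On the congruence subgroup problem*, Publ. Math. IHÉS 46 (1976).
- **[Sb]** R. Steinberg, *Lectures on Chevalley Groups*, Amer. Math. Soc., 2016.
- **[St]** J. Stevens, *On canonical singularities as total spaces of deformations*, Abh. Math. Sem. Univ. Hamburg 58 (1988).
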